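\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\title{Sharp One-Sided Product Mixing in the Alternating Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how few solutions the equation $xy=z$ can have in subsets $X,Y,Z\subset A_n$ of densities $\alpha\ge\beta\ge\gamma$. The number of solutions is always at least
\[
 \bigl(1-O(\sqrt\kappa)\bigr)\alpha\beta\gamma|A_n|^2,\qquad \kappa=\frac{\log(1/\alpha)}{n\beta\gamma},
\]
and this is optimal for all densities bounded away from $1$. In particular the factor $(\log n)^7$ in Eberhard's one-sided mixing theorem can be replaced by $\log n$, and by nothing of smaller order. When $\alpha=o(1)$ we find the largest possible deficit asymptotically. We also show that a single set of density much larger than $n^{-1/2}$ contains at least $2/3-o(1)$ times the expected number of solutions. The constant $2/3$ is optimal, and the minimum rises from $2/3$ to $1$ in steps located at the iterated logarithms of $n$. The main tool is the sharp entropy subadditivity inequality of Bristiel and Caputo.
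\end{abstract}

\section{Introduction}

Let $X,Y,Z$ be subsets of a finite group $G$, of densities $\alpha,\beta,\gamma>0$. The ratio
\[
 \theta(X,Y,Z)=\frac{|\{(x,y,z)\in X\times Y\times Z: xy=z\}|}{\alpha\beta\gamma|G|^2}
\]
compares the number of solutions to $xy=z$ with the number expected for random sets. One speaks of product mixing when $\theta=1+o(1)$, and of one-sided product mixing when $\theta\ge1-o(1)$. Gowers~\cite{gowers} proved that $A_n$ has product mixing whenever $\alpha\beta\gamma\gg1/n$. (Throughout, $U\gg V$ means $V=o(U)$.) Eberhard~\cite{eberhard} showed that for equal densities this condition cannot be weakened, but that the lower bound survives for much sparser sets.

\begin{theorem}[Eberhard]\label{thm:eberhard}
If $X,Y,Z\subset A_n$ and $\min(\alpha\beta,\alpha\gamma,\beta\gamma)\gg(\log n)^7/n$, then $\theta(X,Y,Z)\ge1-o(1)$.
\end{theorem}

Eberhard asked whether the logarithms can be removed. The closest subsequent work is that of Keevash, Lifshitz, and Minzer~\cite{klm} on sets with no solutions at all. For large $n$ they found the largest product-free subsets of $A_n$, which have density $(1+o(1))(2en)^{-1/2}$. For three sets they proved that $\theta=0$ forces $\min(\alpha,\beta,\gamma)\le100\sqrt{(\log n)/n}$, which is sharp up to the constant. They also described the approximate structure of triples with $\theta=0$ and $\min(\alpha\beta,\alpha\gamma,\beta\gamma)\ge(\log\log n)^C/n$. In another direction, Keevash and Lifshitz~\cite{kl} proved mixing for far sparser sets under a pseudorandomness hypothesis.

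In this paper we solve the counting problem for arbitrary sets. Define the \emph{deficit}
\[
 \delta=\delta_n(\alpha,\beta,\gamma)=1-\min\theta(X,Y,Z),
\]
where the minimum is over subsets of $A_n$ of the given densities. Since $\theta(X,Y,Z)=\theta(X^{-1},Z,Y)=\theta(Z,Y^{-1},X)$, the deficit is symmetric in $\alpha,\beta,\gamma$. Its asymptotic value involves the rate function for the lower tail of the Poisson distribution,
\[
 \psi(d)=d+(1-d)\log(1-d)=\sum_{k\ge2}\frac{d^k}{k(k-1)},
\]
which is a convex increasing bijection of $[0,1]$. Put $D(\kappa)=\psi^{-1}(\kappa)$ for $0\le\kappa\le1$, and $D(\kappa)=1$ for $\kappa\ge1$.

\begin{theorem}\label{thm:main}
Let $\alpha\ge\beta\ge\gamma$, and put
\[
 \kappa=\frac{\log(1/\alpha)}{n\beta\gamma}.
\]
\begin{enumerate}
\item[\textup{(a)}] We always have $\delta=O(\sqrt\kappa)$. If $\alpha$ is bounded away from $1$, then $\delta$ has order of magnitude exactly $\min(1,\sqrt\kappa)$.
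\item[\textup{(b)}] If $\beta=o(1)$ then $\delta\le(1+o(1))D(\kappa)$. If $\alpha=o(1)$ then
\[
 \delta=(1+o(1))D(\kappa).
\]
\end{enumerate}
\end{theorem}

Thus, for densities $\alpha\ge\beta\ge\gamma$ bounded away from $1$, one-sided mixing is guaranteed \emph{if and only if}
\[
 \beta\gamma\gg\frac{\log(1/\alpha)}{n}.
\]
In particular Theorem~\ref{thm:eberhard} holds with $\log n$ in place of $(\log n)^7$, and the case of equal densities shows that this is best possible.

The endpoint $\delta=1$ can be located without assuming that any density is small. This addresses the problem, posed in~\cite{klm}, of finding the possible sizes of a triple with no solutions.

\begin{theorem}\label{thm:free}
If $X,Y,Z\subset A_n$ have densities $\alpha\ge\beta\ge\gamma$ and $XY\cap Z=\emptyset$, then
\[
 \alpha\le(1-\beta)^{(1-o(1))n\gamma}.
\]
\end{theorem}

The example in~\eqref{eq:zero} below attains this bound. It follows that the largest value of $\min(\alpha,\beta,\gamma)$ for a triple with no solutions is $(1+o(1))\sqrt{(\log n)/(2n)}$.

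For a single set $X=Y=Z$, solutions exist as soon as $\alpha\gg n^{-1/2}$, so one might expect one-sided mixing with no logarithm at all. This is false, but only by a factor of $2/3$. Write $\log^{(r)}$ for the $r$-fold iterated logarithm, and define
\[
 \theta_1=1,\qquad \theta_{r+1}=1-\frac{4}{27\theta_r^2}.
\]
The sequence $1,\frac{23}{27},\frac{421}{529},\dots$ so defined decreases to $\frac23$.

\begin{theorem}\label{thm:one}
Suppose $\alpha\gg n^{-1/2}$, and let $\Theta$ be the minimum of $\theta(X,X,X)$ over sets $X\subset A_n$ of density $\alpha$. Then
\[
 \Theta\ge\tfrac23-o(1).
\]
Moreover, for each fixed $r\ge2$,
\[
 \Theta\ge\theta_r-o(1)\ \text{ if }\ n\alpha^2\gg\log^{(r)}n,
 \qquad
 \Theta\le\theta_r+o(1)\ \text{ if }\ n\alpha^2\ll\log^{(r-1)}n.
\]
\end{theorem}

For instance $\Theta=23/27+o(1)$ when $\log\log n\ll n\alpha^2\ll\log n$, so the factor $\log n$ is needed even for one set. If $n\alpha^2$ tends to infinity more slowly than every iterated logarithm, then $\Theta=2/3+o(1)$.

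Our proofs build on both~\cite{eberhard} and~\cite{klm}. From the former we take the reduction to the standard representation, credited there to Ellis and Green, and the idea of using entropy subadditivity. From the latter we take the idea of writing the remaining term as a trilinear form in three matrices, and of sorting their entries into negative, small, and large ones. In~\cite{klm} the negative and small entries are controlled by hypercontractivity, up to powers of a logarithm. We control them by entropy instead, and this already gives the upper bound in Theorem~\ref{thm:main}(a). The sharp constants require three further ingredients: the optimal subadditivity inequality of Bristiel and Caputo~\cite{bc}, a Poisson bound for the trilinear form, and the fact that the part of a set responsible for large entries has little entropy left for negative ones.

\emph{Notation.} We follow the conventions of~\cite{eberhard}: $U\lesssim V$ means $U\le O(V)$, and $U\ll V$ means $U=o(V)$. We assume that $n$ is large. Asymptotic statements refer to sequences with $n\to\infty$, and we pass to subsequences freely. We write $\Omega=\{1,\dots,n\}$, and $\mu$ for the uniform probability measure on $A_n$. The densities $\alpha,\beta,\gamma$ are always positive multiples of $1/|A_n|$. The power series for $\psi$ shows that
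\begin{equation}\label{eq:psi}
 d^2/2\le\psi(d)\le d^2,\qquad \psi(sd)\le s^2\psi(d)\qquad(0\le s,d\le1),
\end{equation}
and consequently
\begin{equation}\label{eq:D}
 \min(1,\sqrt\kappa)\le D(\kappa)\le\sqrt{2\kappa},\qquad D(C\kappa)\le\max(1,\sqrt C)\,D(\kappa)\qquad(C>0).
\end{equation}

\section{Examples of sets with few solutions}\label{sec:examples}

Both constructions in this section descend from the product-free sets of Kedlaya~\cite{kedlaya}, found independently by Crane (see~\cite{eberhard}).

\subsection{Three sets}

Let $\alpha\ge\beta\ge\gamma$. Fix $I,J\subset\Omega$ of sizes $s=\lceil\beta n\rceil$ and $t=\lceil\gamma n\rceil$, and put
\[
 Y_0=\{y:y(1)\in I\},\qquad Z_0=\{z:z(1)\in J\},\qquad H(x)=|x(I)\cap J|.
\]
For uniformly random $x\in A_n$ the variable $H$ is hypergeometric. Its mean $m=st/n$ satisfies $n\beta\gamma\le m\le n\beta\gamma+3$, and its variance is $m\frac{(n-s)(n-t)}{n(n-1)}\le m$.

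For fixed $x$, the set of $y\in Y_0$ with $xy\in Z_0$ has density $H(x)/n$. In particular the triple $(\{H=0\},Y_0,Z_0)$, which appears in~\cite{klm}, has no solutions. If $s\le n/2$ and $t=o(n)$ then
\begin{equation}\label{eq:zero}
 \P(H=0)=\prod_{i=0}^{t-1}\Bigl(1-\frac{s}{n-i}\Bigr)=\Bigl(1-\frac sn\Bigr)^{(1+o(1))t}.
\end{equation}

In general let $X$ consist of $\alpha|A_n|$ elements with the smallest values of $H$. Then $\theta(X,Y_0,Z_0)=\E(H\mid X)/m$. Passing to independent random subsets of $Y_0$ and $Z_0$ of densities $\beta$ and $\gamma$ preserves $\theta$ on average, so
\begin{equation}\label{eq:example}
 \delta\ge1-\E(H\mid X)/m.
\end{equation}

\begin{proposition}\label{prop:sparse}
If $\alpha=o(1)$ then $\delta\ge(1-o(1))D(\kappa)$.
\end{proposition}

\begin{proof}
If $m$ is bounded then $\P(H=0)\ge\alpha$ by~\eqref{eq:zero}, so $\delta=1$. Suppose that $m\to\infty$. Fix $0<\eps<1$ and put $d=(1-\eps)D(\kappa)$. By~\eqref{eq:psi} and~\eqref{eq:D},
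\[
 m\psi(d)\le(1+o(1))(1-\eps)^2\log(1/\alpha),\qquad d^2m\gtrsim_\eps\min(m,\log(1/\alpha))\to\infty.
\]
We have $m(n-s-t+m)=(s-m)(t-m)$, $m=o(t)$, and $t\le s=o(n)$. Hence for $1\le k\le2m$,
\[
 \frac{\P(H=k-1)}{\P(H=k)}=\frac{k(n-s-t+k)}{(s-k+1)(t-k+1)}=\frac km\exp\left(O\Bigl(\frac{|k-m|+1}{t}\Bigr)\right).
\]
Let $v=\lfloor dm\rfloor$, so that $\sqrt m=o(v)$. If $|k-m|\le2\sqrt m$, then multiplying $v$ of these ratios gives
\[
 \log\frac{\P(H=k-v)}{\P(H=k)}=\sum_{i=0}^{v-1}\log\Bigl(1-\frac im\Bigr)+O_\eps\Bigl(d\sqrt m+\frac{d^2m^2}{t}\Bigr)\ge-(1+o(1))m\psi(d).
\]
In the last step we used $\psi'(y)=-\log(1-y)$ and the fact that both error terms are $o(d^2m)$. By Chebyshev's inequality these values of $k$ carry probability at least $3/4$. Therefore
\[
 \P(H\le m-v+2\sqrt m)\ge\tfrac34e^{-(1+o(1))m\psi(d)}\ge\alpha.
\]
So $H\le m-v+2\sqrt m$ on $X$, and~\eqref{eq:example} gives $\delta\ge(1-o(1))d$. Now let $\eps\to0$.
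\end{proof}

\begin{proposition}\label{prop:dense}
If $\alpha$ is bounded away from $1$ then $\delta\gtrsim\min(1,\sqrt\kappa)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:sparse} we may assume that $\alpha$ is also bounded away from $0$. It then suffices to prove $\delta\gtrsim(m+1)^{-1/2}$. Put $V=H-m$, so that $\E V^2\gtrsim m$. By Hoeffding's comparison of sampling with and without replacement~\cite[Theorem~4]{hoeffding}, $\E V^4$ is at most the fourth central moment of a binomial variable with mean $m$, so $\E V^4\le3m^2+m$. H\"older's inequality now gives
\[
 \E|V|\ge\frac{(\E V^2)^{3/2}}{(\E V^4)^{1/2}}\gtrsim\frac{m}{\sqrt{m+1}}.
\]
Among functions $f:A_n\to[0,1]$ of mean $\alpha$, the indicator $1_X$ minimizes $\E fV$. Comparing it with $f=\alpha+\alpha(1-\alpha)(1_{V<0}-\P(V<0))$, we get $\E(V\mid X)\le-\frac12(1-\alpha)\E|V|$. The claim follows from~\eqref{eq:example}.
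\end{proof}

\subsection{One set}

The constants $\theta_r$ arise from the formula
\begin{equation}\label{eq:thetar}
 1-\theta_r=\max\sum_{k=1}^rp_k(p_1+\dots+p_{k-1})^2,
\end{equation}
where the maximum is over probability vectors $(p_1,\dots,p_r)$. To check this, call the right side $\Delta_r$. It is the largest lower Riemann sum with $r$ intervals for $\int_0^1u^2\,du$, so $\Delta_1=0$ and $\Delta_r$ increases to $1/3$. Separating the last interval gives
\[
 \Delta_{r+1}=\max_{0\le P\le1}\bigl(P^3\Delta_r+(1-P)P^2\bigr)=\frac{4}{27(1-\Delta_r)^2},
\]
which is the required recursion.

Fix $r\ge2$ and suppose that $1\ll n\alpha^2\ll\log^{(r-1)}n$. Put $\lambda_1=n\alpha^2$ and $\lambda_{k+1}=e^{3\lambda_k}$. By induction $\lambda_k\ll\log^{(r-k)}n$ for $k<r$, and so $\lambda_r=n^{o(1)}$. Choose disjoint sets $I_1,\dots,I_r\subset\Omega\setminus\{1\}$ with $|I_k|=\lceil\sqrt{\lambda_kn}\rceil$. Let $U_k=I_1\cup\dots\cup I_{k-1}$, and define
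\[
 F_k=\{x\in A_n: x(1)\in I_k,\ x(U_k)\cap U_k=\emptyset\}.
\]
These sets are disjoint, and $\mu(F_1)\ge\alpha$. For $k\ge2$ we have $|U_k|^2/n=(1+o(1))\lambda_{k-1}$, so the computation in~\eqref{eq:zero} gives
\[
 \mu(F_k)=\frac{|I_k|}{n}e^{-(1+o(1))\lambda_{k-1}}=n^{-1/2}e^{(1/2+o(1))\lambda_{k-1}}\ge\alpha.
\]
If $k>\max(l,m)$ then $\theta(F_k,F_l,F_m)=0$, because an element of $F_k$ cannot send a point of $I_l$ to a point of $I_m$. For the remaining triples we use the following lemma, which is proved at the end of Section~\ref{sec:fourier}.

\begin{lemma}\label{lem:layers}
For all $k,l,m$ we have $\theta(F_k,F_l,F_m)\le1+o(1)$.
\end{lemma}

\begin{proposition}\label{prop:one}
If $r\ge2$ is fixed and $1\ll n\alpha^2\ll\log^{(r-1)}n$, then $\Theta\le\theta_r+o(1)$.
\end{proposition}

\begin{proof}
Let $(p_k)$ attain the maximum in~\eqref{eq:thetar}. Independently choose uniformly random subsets $X_k\subset F_k$ of prescribed densities $(p_k+o(1))\alpha$ summing to $\alpha$, and let $X$ be their union. Only $O(|A_n|)$ solutions to $xy=z$ have a repeated entry, and these are negligible. Three distinct elements of $F_k,F_l,F_m$ all lie in $X$ with probability at most $|X_k||X_l||X_m|/(|F_k||F_l||F_m|)$. Hence
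\[
 \E\,\theta(X,X,X)\le\sum_{k\le\max(l,m)}p_kp_lp_m+o(1)=\theta_r+o(1).\qedhere
\]
\end{proof}

\section{Reduction to the standard representation}\label{sec:fourier}

This section recalls the reduction used in~\cite{eberhard}, in the matrix form of~\cite{klm}. The \emph{matrix} of a set $X\subset A_n$ of density $\alpha$ is
\[
 a_{ij}=n\,\mu\{x\in X:x(j)=i\}\in[0,1].
\]
Thus $a_{ij}$ is the density of $X$ in the coset $\{x:x(j)=i\}$. We write $\tilde a_{ij}=a_{ij}-\alpha$ for the centred matrix. Both $a$ and $\tilde a$ are additive under disjoint unions of sets.

For a real $n\times n$ matrix $u$, let $|u|$ and $u_-=\max(-u,0)$ be defined entrywise, and put
\[
 \|u\|^2=\frac1n\sum_{i,j}u_{ij}^2,\qquad\|u\|_1=\frac1n\sum_{i,j}|u_{ij}|,\qquad T(u,v,w)=\frac1{n^2}\sum_{i,j,k}u_{ij}v_{jk}w_{ik}.
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
 |T(u,v,w)|\le n^{-1/2}\|u\|\|v\|\|w\|.
\end{equation}

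\begin{lemma}\label{lem:fourier}
Let $X,Y,Z\subset A_n$ have densities $\alpha,\beta,\gamma$ and matrices $a,b,c$, and let $\theta=\theta(X,Y,Z)$. Then
\begin{gather}
 \|\tilde a\|^2\le2\alpha,\label{eq:parseval}\\
 |\theta-1|\le\sqrt{\frac{1-\alpha}{(n-1)\alpha\beta\gamma}},\label{eq:gowers}\\
 \theta=1+\frac{n-1}{n}\cdot\frac{T(\tilde a,\tilde b,\tilde c)}{\alpha\beta\gamma}+O\left(\frac1n\sqrt{\frac{1-\alpha}{\alpha\beta\gamma}}\right).\label{eq:reduction}
\end{gather}
\end{lemma}

\begin{proof}
For an irreducible unitary representation $\xi$ of dimension $d_\xi$, write $\hat X(\xi)=\int_X\xi\,d\mu$. Parseval's identity gives
\[
 \sum_{\xi\ne1}d_\xi\|\hat X(\xi)\|_{\rm HS}^2=\alpha(1-\alpha),\qquad
 \alpha\beta\gamma(\theta-1)=\sum_{\xi\ne1}d_\xi\tr\bigl(\hat X(\xi)\hat Y(\xi)\hat Z(\xi)^*\bigr).
\]
If $\xi\ne1$ and $d_\xi\ge d$, then $\|\hat X(\xi)\|_{\rm HS}^2\le\alpha(1-\alpha)/d$. By Cauchy--Schwarz, any collection of such $\xi$ therefore contributes at most $\sqrt{\alpha(1-\alpha)\beta\gamma/d}$ in absolute value to the second sum. The standard representation $\sigma$ has dimension $n-1$, and every other nontrivial $\xi$ has $d_\xi\gtrsim n^2$ (see~\cite{rasala} and~\cite[Section~3]{eberhard}). Taking $d=n-1$ proves~\eqref{eq:gowers}, which is Gowers's inequality.

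The integral over $X$ of the permutation matrix of $x$ is $a/n$. Removing the trivial component shows that $\tilde a/n=0\oplus\hat X(\sigma)$. So the terms $\xi=\sigma$ in the two sums are $\frac{n-1}n\|\tilde a\|^2$ and $\frac{n-1}nT(\tilde a,\tilde b,\tilde c)$. This proves~\eqref{eq:parseval} and~\eqref{eq:reduction}.
\end{proof}

A negative product of three real numbers has a negative factor. Thus~\eqref{eq:reduction} implies
\begin{equation}\label{eq:three}
 1-\theta\le E_1+E_2+E_3+O\left(\frac1n\sqrt{\frac{1-\alpha}{\alpha\beta\gamma}}\right),
\end{equation}
where
\[
 E_1=\frac{T(\tilde a_-,|\tilde b|,|\tilde c|)}{\alpha\beta\gamma},\qquad
 E_2=\frac{T(|\tilde a|,\tilde b_-,|\tilde c|)}{\alpha\beta\gamma},\qquad
 E_3=\frac{T(|\tilde a|,|\tilde b|,\tilde c_-)}{\alpha\beta\gamma}.
\]
Before estimating these terms we complete the second example.

\begin{proof}[Proof of Lemma~\ref{lem:layers}]
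Write $I=I_k$ and $U=U_k$, and let $x$ be uniform in $F_k$. The centred matrix of $F_k$, divided by $\mu(F_k)$, has entries $n\P(x(j)=i)-1$. Write it as $s+e$, where $s_{i1}=n/|I|$ for $i\in I$ and $s$ vanishes elsewhere. Then $e=-1$ on the first column and on $U\times U$.

If $j\in U$ and $i\notin U$, then conditioning on $x(1)$ gives
\[
 \P(x(j)=i)=\frac{1-1_I(i)/|I|}{n-|U|-1}.
\]
If $j\notin U\cup\{1\}$, then by symmetry in $j$,
\[
 \P(x(j)=i)=\frac{1-\P(i\in x(U\cup\{1\}))}{n-|U|-1}=\frac{1+O(1/|I|+|U|/n)}{n}.
\]
So all the remaining entries of $e$ are at most $n^{-1/2+o(1)}$ in absolute value. Consequently
\[
 \|s\|_1=1,\qquad\|s\|\le n^{1/4},\qquad\|e\|\le n^{o(1)},\qquad\max_{i,j}e_{ij}\le o(1).
\]

Decompose the matrices of $F_k,F_l,F_m$ in this way and expand the trilinear term in~\eqref{eq:reduction}. Terms with at most one factor of type $s$ are $o(1)$, by~\eqref{eq:CS}. A term with exactly two such factors is a combination of entries of a matrix of type $e$, with nonnegative coefficients of total at most $1$, so it is bounded above by $o(1)$. The term with three such factors vanishes, because $1\notin I_l$. Finally the error in~\eqref{eq:reduction} is $O(n^{-1}\alpha^{-3/2})=o(1)$.
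\end{proof}

\section{An inequality of Bristiel and Caputo}

For a random element $\pi$ of a finite set of size $N$, let
\[
 \Ent(\pi)=\sum_\omega\P(\pi=\omega)\log\bigl(N\,\P(\pi=\omega)\bigr)
\]
be its entropy relative to the uniform distribution. We use the following theorem from~\cite[Section~4]{bc}.

\begin{theorem}[Bristiel and Caputo]\label{thm:bc}
For any random element $\pi$ of $S_n$,
\[
 \sum_{j=1}^n\Ent(\pi(j))\le\frac{n\log n}{\log n!}\Ent(\pi).
\]
\end{theorem}

The same inequality with constant $2$ follows from the work of Carlen, Lieb, and Loss~\cite{cll}, and that is the form used in~\cite{eberhard}. It would suffice for Theorem~\ref{thm:main}(a), but our other proofs use the fact that the constant is $1+O(1/\log n)$.

\subsection{Negative entries}

Let $h(u)=u\log u-u+1$. This function is nonnegative on $[0,\infty)$, and $h(1-d)=\psi(d)$.

\begin{lemma}\label{lem:entropy}
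There is $\eps_n>0$ with $\eps_n=O(1/\log n)$ such that, if $X\subset A_n$ has density $\alpha$ and matrix $a$, then
\begin{equation}\label{eq:entropy}
 \frac1n\sum_{i,j}h(a_{ij}/\alpha)\le(1+\eps_n)\log(1/\alpha).
\end{equation}
In particular the matrix $u=\tilde a_-/\alpha$, whose entries lie in $[0,1]$, satisfies
\begin{equation}\label{eq:negative}
 \frac12\|u\|^2\le\frac1n\sum_{i,j}\psi(u_{ij})\le(1+\eps_n)\log(1/\alpha).
\end{equation}
\end{lemma}

\begin{proof}
If $x$ is uniform in $X$, the left side of~\eqref{eq:entropy} is $\sum_j\Ent(x(j))$. For a transposition $\tau$, let $\pi$ be uniform in $X\cup X\tau\subset S_n$. Then $\Ent(\pi)=\log(1/\alpha)$, and $\pi(j)$ is distributed as $x(j)$ whenever $\tau$ fixes $j$. Apply Theorem~\ref{thm:bc}, discard the other two terms, and average over $\tau$. This proves~\eqref{eq:entropy} with $1+\eps_n=\frac n{n-2}\cdot\frac{n\log n}{\log n!}$. For~\eqref{eq:negative}, keep only the terms with $a_{ij}<\alpha$ and use~\eqref{eq:psi}.
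\end{proof}

\subsection{Large entries}

Let $X$ have density $\alpha$ and matrix $a$. Given $K\ge2$, put
\[
 S=\{(i,j):a_{ij}\ge1/K\},\qquad a^K=a1_S,\qquad X^K=\{x\in X:(x(j),j)\in S\text{ for some }j\}.
\]
A superscript $K$ always denotes this truncation, never a power. The last part of the next lemma improves~\eqref{eq:negative} for subsets of $X^K$, which use almost all their entropy on the entries in $S$.

\begin{lemma}\label{lem:large}
Suppose that $n^{-2}\le\alpha=o(1)$ and $2\le K\le\log(1/\alpha)$. Then:
\begin{enumerate}
\item[\textup{(i)}] $\mu(X^K)\le\|a^K\|_1\le\mu(X^K)+o(\alpha)$. Hence $|S|\lesssim Kn\alpha$ and $\|a^K\|^2\lesssim\alpha$.
\item[\textup{(ii)}] $\bigl\||\tilde a|-a^K\bigr\|^2\le\|\tilde a-a^K\|^2\lesssim\alpha/K$.
\item[\textup{(iii)}] If $W\subset X^K$ has matrix $w$, then $\|\tilde w_-\|^2\lesssim\alpha^2\log K$.
\end{enumerate}
\end{lemma}

\begin{proof}
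Put $L=\log(1/\alpha)$ and $R=1/(K\alpha)$, so that $\log R=L-\log K=(1-o(1))L$.

(i) On $S$ we have $\tilde a_{ij}\ge1/(2K)$, so~\eqref{eq:parseval} gives the preliminary bound $|S|\lesssim K^2n\alpha$. Let $N(x)$ be the number of $j$ with $(x(j),j)\in S$. Then $\|a^K\|_1=\int_XN\,d\mu$. The first assertion follows from
\[
 1_{N\ge1}\le N\le1_{N\ge1}+\binom N2,\qquad\int\binom N2\,d\mu\le\frac{|S|^2}{n(n-1)}\lesssim L^4\alpha^2=o(\alpha).
\]
The other two follow because the nonzero entries of $a^K$ lie in $[1/K,1]$.

(ii) The first inequality holds because $a^K\ge0$. By Taylor's formula,
\[
 \frac{h(u)}{(u-1)^2}=\int_0^1\frac{(1-s)\,ds}{1+s(u-1)},
\]
which decreases in $u$. Hence $(u-1)^2\lesssim(R/L)h(u)$ for $0\le u\le R$. Taking $u=a_{ij}/\alpha$ and using~\eqref{eq:entropy}, we see that the entries outside $S$ contribute $O(\alpha^2R)=O(\alpha/K)$ to $\|\tilde a-a^K\|^2$. The entries in $S$ contribute $\alpha^2|S|/n\lesssim K\alpha^3\lesssim\alpha/K$.

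(iii) Let $\mu(W)=p\alpha$, where we may assume $p>0$, and put $u_{ij}=w_{ij}/(p\alpha)$. Since $N\ge1$ on $W$, we have $\frac1n\sum_Su_{ij}\ge1$. For all $u\ge0$,
\[
 h(u)1_{u\ge1}\ge u\log R-R.
\]
For $u\ge1$ this follows from the tangent line to $h$ at $R$, and for $u<1$ the right side is negative. Summing over $S$ and using (i), we get
\[
 \frac1n\sum_{u_{ij}\ge1}h(u_{ij})\ge\log R-\frac{R|S|}{n}\ge L-\log K-O(1).
\]
On the other hand $\eps_nL=O(1)$, so~\eqref{eq:entropy} applied to $W$ gives
\[
 \frac1n\sum_{i,j}h(u_{ij})\le L+O(1+\log(1/p)).
\]
Subtract, and use $h(u)\ge(1-u)^2/2$ for $u<1$. We find that
\[
 \|\tilde w_-\|^2\lesssim p^2\alpha^2\bigl(\log K+\log(1/p)\bigr)\lesssim\alpha^2\log K.\qedhere
\]
\end{proof}

\section{A Poisson bound for the trilinear form}

The following lemma replaces~\eqref{eq:CS} when constants matter. It is the source of the function $D$ in the upper bound.

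\begin{lemma}\label{lem:poisson}
Let $u,v,w$ be $n\times n$ matrices with entries in $[0,1]$. Suppose that $\|v\|_1\|w\|_1\le P$, where $P>0$, and that $\frac1n\sum_{i,j}\psi(u_{ij})\le\Lambda$. Then
\[
 T(u,v,w)\le P\,D\Bigl(\frac{\Lambda}{nP}\Bigr).
\]
The same bound holds for $T(v,u,w)$ and $T(v,w,u)$.
\end{lemma}

\begin{proof}
Put
\[
 M_{ij}=\sum_kv_{jk}w_{ik},\qquad m_{ij}=\Bigl(\sum_kv_{jk}\Bigr)\Bigl(\sum_kw_{ik}\Bigr).
\]
Then $M_{ij}\le m_{ij}$ and $\sum_{i,j}m_{ij}\le n^2P$. Also $M_{ij}$ is at most each of the two factors of $m_{ij}$, so $M_{ij}^2\le m_{ij}$. Omitting the pairs with $m_{ij}=0$, we have
\[
 \frac{T(u,v,w)}{P}=\sum_{i,j}\frac{m_{ij}}{n^2P}\cdot\frac{M_{ij}}{m_{ij}}u_{ij}\in[0,1].
\]
Since $\psi$ is convex and $\psi(0)=0$, Jensen's inequality and~\eqref{eq:psi} give
\[
 \psi\Bigl(\frac{T(u,v,w)}P\Bigr)\le\sum_{i,j}\frac{m_{ij}}{n^2P}\cdot\frac{M_{ij}^2}{m_{ij}^2}\psi(u_{ij})\le\frac{\Lambda}{nP}.
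\]
This proves the first bound. The others follow from $T(v,u,w)=T(u,w^{\mathsf T},v^{\mathsf T})$ and $T(v,w,u)=T(u,w^{\mathsf T},v)$.
\end{proof}

When the three densities are comparable, all three terms $E_i$ in~\eqref{eq:three} may contribute. The next inequality will show that together they achieve no more than one of them can achieve alone.

\begin{lemma}\label{lem:budget}
For $p_1,p_2,p_3\in[0,1]$,
\[
 (1-p_1)\sqrt{p_2p_3}+(1-p_2)\sqrt{p_1p_3}+(1-p_3)\sqrt{p_1p_2}\le1.
\]
\end{lemma}

\begin{proof}
Put $s_i=\sqrt{p_i}$ and $t=s_2s_3$. The left side equals $(1-s_1^2)t+s_1(s_2+s_3)(1-t)$. Using twice the inequality $x+y\le1+xy$ for $x,y\in[0,1]$, we bound it by
\[
 (1-s_1^2)t+s_1(1-t^2)=(s_1+t)(1-s_1t)\le1-s_1^2t^2.\qedhere
\]
\end{proof}

For a single set the corresponding fact is a counting argument. Write
\[
 Q(u,v)=T(u,v,v)+T(v,u,v)+T(v,v,u),
\]
and let $\mathbf 1$ be the all-ones matrix.

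\begin{lemma}\label{lem:pairs}
If $v$ has entries in $[0,1]$, then $Q(\mathbf 1,v)\le\|v\|_1^2+3\|v\|_1/n$.
\end{lemma}

\begin{proof}
We have
\[
 n^2Q(\mathbf 1,v)=\sum_{i,j,i',j'}v_{ij}v_{i'j'}\bigl(1_{j=j'}+1_{i=i'}+1_{j=i'}\bigr).
\]
The bracket is at most $1$ plus the number of pairs of the three equalities that hold together. Any two of the equalities determine one of $(i,j)$ and $(i',j')$ in terms of the other. So the sum is at most $(\sum v_{ij})^2+3\sum v_{ij}$.
\end{proof}

\section{Bounding the deficit}

\subsection{Three sets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds on $\delta$ are Propositions~\ref{prop:sparse} and~\ref{prop:dense}. For the upper bounds we may assume that $\kappa\le1$. Let $X,Y,Z$ have densities $\alpha\ge\beta\ge\gamma$ and matrices $a,b,c$. Since $1-\alpha\le\log(1/\alpha)$, inequality~\eqref{eq:gowers} gives
\[
 1-\theta\le(1+o(1))\sqrt{\kappa/\alpha}.
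\]
This proves (a) when $\alpha\ge1/e$, and by~\eqref{eq:D} it proves (b) when $\alpha\to1$.

From now on let $\alpha$ be bounded away from $1$. Then $\kappa\le1$ implies $n\beta\gamma\gtrsim1$, so $\gamma\gtrsim1/n$ and $\alpha\gtrsim n^{-1/2}$. The error term in~\eqref{eq:three} is therefore $O(\sqrt{\kappa/(n\alpha)})=o(\sqrt\kappa)$. Put
\[
 \kappa_1=\frac{\alpha\log(1/\alpha)}{n\alpha\beta\gamma}=\kappa,\qquad
 \kappa_2=\frac{\beta\log(1/\beta)}{n\alpha\beta\gamma},\qquad
 \kappa_3=\frac{\gamma\log(1/\gamma)}{n\alpha\beta\gamma}.
\]
By~\eqref{eq:CS}, \eqref{eq:parseval}, and~\eqref{eq:negative},
\begin{equation}\label{eq:crude}
 E_1\lesssim\frac{n^{-1/2}\cdot\alpha\sqrt{\log(1/\alpha)}\cdot\sqrt{\beta\gamma}}{\alpha\beta\gamma}=\sqrt{\kappa_1},
\end{equation}
and likewise $E_2\lesssim\sqrt{\kappa_2}$ and $E_3\lesssim\sqrt{\kappa_3}$. If $\alpha\le1/e$ then $\kappa_2,\kappa_3\le\kappa$, because $x\log(1/x)$ increases on $(0,1/e]$. This completes the proof of (a).

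Now suppose that $\beta=o(1)$. By~\eqref{eq:D} it is enough to show that
\begin{equation}\label{eq:goal}
 E_1+E_2+E_3\le D(\kappa)+o(\sqrt\kappa).
\end{equation}
Let $K\to\infty$ with $K\le\log(1/\beta)$. By Lemma~\ref{lem:large}(ii), replacing $|\tilde b|$ and $|\tilde c|$ by $b^K$ and $c^K$ changes $E_1$ by $O(\sqrt{\kappa_1/K})$; the estimate is the same as in~\eqref{eq:crude}. Thus
\begin{equation}\label{eq:truncated}
 E_1=\frac{T(\tilde a_-,b^K,c^K)}{\alpha\beta\gamma}+o(\sqrt{\kappa_1}).
\end{equation}

Suppose first that $\alpha$ is bounded away from $0$. Then $\kappa_2,\kappa_3=o(\kappa)$, so $E_2+E_3=o(\sqrt\kappa)$. Apply Lemma~\ref{lem:poisson} to the matrices $\tilde a_-/\alpha$, $b^K$, $c^K$. By Lemma~\ref{lem:large}(i) and~\eqref{eq:negative} we may take $P=(1+o(1))\beta\gamma$ and $\Lambda=(1+\eps_n)\log(1/\alpha)$. Using~\eqref{eq:D} we get $E_1\le D(\kappa)+o(\sqrt\kappa)$, which proves~\eqref{eq:goal}.

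Suppose finally that $\alpha=o(1)$. Take $K=\log(1/\alpha)$, so that Lemma~\ref{lem:large} applies to all three sets, and put
\[
 p_1=\mu(X^K)/\alpha,\qquad p_2=\mu(Y^K)/\beta,\qquad p_3=\mu(Z^K)/\gamma.
\]
Let $w$ and $v$ be the matrices of $X^K$ and $X\setminus X^K$. Then $\tilde a_-\le\tilde w_-+\tilde v_-$. By~\eqref{eq:CS} and Lemma~\ref{lem:large}(iii), the contribution of $\tilde w_-$ to~\eqref{eq:truncated} is
\[
 O\left(\sqrt{\frac{\kappa_1\log K}{\log(1/\alpha)}}\right)=o(\sqrt{\kappa_1}).
\]
To bound the contribution of $\tilde v_-$, we may assume that $q=1-p_1$ is positive. Apply Lemma~\ref{lem:poisson} to $\tilde v_-/(q\alpha)$, $b^K$, $c^K$. By Lemma~\ref{lem:large}(i), and by~\eqref{eq:negative} for $X\setminus X^K$, we may take $P=\rho\beta\gamma$ and $\Lambda=C\log(1/\alpha)$, where
\[
 \rho=p_2p_3+o(1),\qquad C=(1+\eps_n)\Bigl(1+\frac{\log(1/q)}{\log(1/\alpha)}\Bigr).
\]
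Since $q^2\log(1/q)$ is bounded, $q\sqrt C=q+o(1)$. So by~\eqref{eq:D} the contribution of $\tilde v_-$ is at most
\[
 q\rho\,D(C\kappa_1/\rho)\le q\max\bigl(\rho,\sqrt{C\rho}\bigr)D(\kappa_1)\le\bigl(q\sqrt{p_2p_3}+o(1)\bigr)D(\kappa_1).
\]
We have shown that
\[
 E_1\le(1-p_1)\sqrt{p_2p_3}\,D(\kappa_1)+o(\sqrt{\kappa_1}).
\]
The same argument, with the same $K$, gives the corresponding bounds for $E_2$ and $E_3$ in terms of $\kappa_2$ and $\kappa_3$. Since $\kappa_2,\kappa_3\le\kappa$, Lemma~\ref{lem:budget} now gives~\eqref{eq:goal}.
\end{proof}

\subsection{Triples with no solutions}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
If $\beta=o(1)$, then Theorem~\ref{thm:main}(b) gives $D(\kappa)\ge1-o(1)$. Hence $\kappa\ge1-o(1)$, which is the claim.

Suppose that $\beta$ is bounded away from $0$. For $z\in Z$ the sets $X$ and $zY^{-1}$ are disjoint, so $\alpha\le1-\beta$. This settles the case $n\gamma\le1$, and it shows that $\alpha$ and $\beta$ are bounded away from $1$. Theorem~\ref{thm:main}(a) gives $\kappa\gtrsim1$, so we may assume that $1\le n\gamma=O(1)$. Let $a,b,c$ be the matrices of $X,Y,Z$, let $K=\log(1/\gamma)$, and let $S=\{(i,k):c_{ik}\ge1/K\}$.

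We claim that $Z'=Z\setminus Z^K$ has density $o(\gamma)$. Suppose instead that $\mu(Z')\gtrsim\gamma$. All entries of the matrix $c'$ of $Z'$ are less than $1/K$, so Lemma~\ref{lem:large}(ii) gives $\|\tilde c'\|^2=o(1/n)$. Then~\eqref{eq:CS} and~\eqref{eq:reduction} give $\theta(X,Y,Z')=1+o(1)$, a contradiction. By Lemma~\ref{lem:large}(i) we conclude that
\begin{equation}\label{eq:sizeS}
 (1-o(1))n\gamma\le|S|\lesssim\log n.
\end{equation}

Next we restrict to cosets, as in~\cite{klm}. For each $i\in\Omega$ choose $g_i\in A_n$ with $g_i(n)=i$. The sets $g_i^{-1}Xg_j$, $g_j^{-1}Yg_k$, $g_i^{-1}Zg_k$ meet $A_{n-1}$ in densities $a_{ij},b_{jk},c_{ik}$, and they have no solutions. So~\eqref{eq:gowers} gives $a_{ij}b_{jk}c_{ik}\le1/(n-2)$. It follows that for $(i,k)\in S$ the sets
\[
 I_i=\{j:a_{ij}\ge n^{-1/3}\},\qquad J_k=\{j:b_{jk}\ge n^{-1/3}\}
\]
are disjoint. Their densities $u_i$ and $v_k$ in $\Omega$ thus satisfy $u_i+v_k\le1$.

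Let $i$ and $k$ range over the $O(\log n)$ rows and columns that meet $S$. For each $i$, the set of $x\in X$ with $x^{-1}(i)\notin I_i$ has density at most $n^{-1/3}$. The set of $x\in A_n$ with $x^{-1}(i)\in I_i$ for every $i$ has density at most $(1+o(1))\prod_iu_i$. The same reasoning applies to $Y$, so
\begin{equation}\label{eq:products}
 \prod_iu_i\ge\alpha-o(1),\qquad\prod_kv_k\ge\beta-o(1).
\end{equation}
In particular, for $(i,k)\in S$ we have $\beta-o(1)\le v_k\le1-u_i\le1-\beta+o(1)$.

The function $f(v)=\log v\,\log(1-v)$ is symmetric about $1/2$. It increases on $(0,1/2]$, since $f'(v)=\ell(1-v)-\ell(v)$ for the increasing function $\ell(v)=-v^{-1}\log(1-v)$. Hence for $(i,k)\in S$,
\[
 \log(1/u_i)\log(1/v_k)\ge f(v_k)\ge f(\beta)-o(1).
\]
Summing over $S$ and using~\eqref{eq:products}, we obtain
\[
 |S|\,f(\beta)\le(1+o(1))\log(1/\alpha)\log(1/\beta).
\]
Thus $\alpha\le(1-\beta)^{(1-o(1))|S|}$, and the theorem follows from~\eqref{eq:sizeS}.
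\end{proof}

\subsection{One set}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The upper bound on $\Theta$ is Proposition~\ref{prop:one}. For the lower bounds, let $X$ have density $\alpha$ and matrix $a$, and put $\lambda=n\alpha^2$ and $L=\log(1/\alpha)$. Thus $\lambda\to\infty$, and by~\eqref{eq:gowers} we may assume that $\alpha=o(1)$.

For $W\subset X$ with matrix $w$, define
\[
 E(W)=\alpha^{-3}Q(\tilde w_-,|\tilde a|).
\]
Negative parts are subadditive, so for any partition $X=W_1\cup\dots\cup W_m$ inequality~\eqref{eq:three} gives
\begin{equation}\label{eq:partition}
 1-\theta(X,X,X)\le\sum_{k=1}^mE(W_k)+o(1).
\end{equation}

Suppose that $W\subset X$ and $K$ satisfy
\begin{equation}\label{eq:hyp}
 2\le K\le L,\qquad\|\tilde w_-\|^2\lesssim\alpha^2K.
\end{equation}
We claim that
\begin{equation}\label{eq:twobounds}
 E(W)\lesssim\sqrt{K/\lambda}
 \qquad\text{and}\qquad
 E(W)\le\frac{\mu(W)\mu(X^K)^2}{\alpha^3}+o(1).
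\end{equation}
The first bound follows from~\eqref{eq:CS} and~\eqref{eq:parseval}. For the second, Lemma~\ref{lem:large}(ii) shows that replacing $|\tilde a|$ by $a^K$ changes $E(W)$ by
\[
 O\bigl(\alpha^{-3}n^{-1/2}\cdot\alpha\sqrt K\cdot\sqrt{\alpha/K}\cdot\sqrt\alpha\bigr)=O(\lambda^{-1/2}).
\]
The entries of $\tilde w_-$ are at most $\mu(W)$, so Lemma~\ref{lem:pairs} and Lemma~\ref{lem:large}(i) give
\[
 Q(\tilde w_-,a^K)\le\mu(W)\,Q(\mathbf 1,a^K)\le\mu(W)\mu(X^K)^2+o(\alpha^3).
\]
This proves~\eqref{eq:twobounds}. Note that every $W\subset X$ satisfies~\eqref{eq:hyp} with $K=L$, by~\eqref{eq:negative} and the monotonicity of $x^2\log(1/x)$ near $0$.

We first prove $\Theta\ge2/3-o(1)$. Define the \emph{height} of $x\in X$ to be $\min_j1/a_{x(j),j}$, so that $X^K$ is the set of elements of height at most $K$. Fix $m$, list $X$ in order of increasing height, and cut the list into consecutive parts $W_1,\dots,W_m$ of sizes as equal as possible. Let $\ell_k$ be the greatest height in $W_k$. There are three cases.
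\begin{itemize}
\item If $\ell_k\le3$, then Lemma~\ref{lem:large}(iii) gives~\eqref{eq:hyp} with $K=3$, so $E(W_k)=o(1)$.
\item If $3<\ell_k\le L$, then $\|\tilde w_-\|^2\lesssim\alpha^2\log\ell_k$ by the same lemma, so~\eqref{eq:hyp} holds with $K=\ell_k-1$.
\item If $\ell_k>L$, then~\eqref{eq:hyp} holds with $K=L$.
\end{itemize}
In the last two cases $K<\ell_k$, so $X^K\subset W_1\cup\dots\cup W_k$. Hence in every case $E(W_k)\le k^2/m^3+o(1)$. By~\eqref{eq:partition},
\[
 1-\theta(X,X,X)\le\tfrac13+O(1/m)+o(1),
\]
and $m$ is arbitrary.

Finally fix $r\ge2$ and suppose that $\lambda\gg\log^{(r)}n$. Put $K_1=L$ and $K_{k+1}=\log K_k$. For $k\le r$ we have $K_k\to\infty$ and $K_k\le\log^{(k)}n$. Let $X_0=X$ and $X_k=X^{K_k}$, and partition $X$ into the sets
\[
 W_k=X_{k-1}\setminus X_k\quad(1\le k<r),\qquad W_r=X_{r-1}.
\]
Each $W_k$ satisfies~\eqref{eq:hyp} with $K=K_k$. We noted this above for $k=1$, and for $k\ge2$ it is Lemma~\ref{lem:large}(iii). The first bound in~\eqref{eq:twobounds} gives $E(W_r)=o(1)$. Applying the second bound to the other parts, and writing $q_k=\mu(W_k)/\alpha$, we get
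\[
 1-\theta(X,X,X)\le\sum_{k=1}^{r-1}q_k(q_{k+1}+\dots+q_r)^2+o(1).
\]
By~\eqref{eq:thetar}, with the order of the indices reversed, the sum is at most $1-\theta_r$.
\end{proof}

\section{Open questions}

When $\alpha$ is bounded away from $0$ and $1$, we have found the order of magnitude of the deficit but not its asymptotic value, which can differ from $D(\kappa)$. For example, if $\alpha=1/2$ and $\lambda=n\beta\gamma\to\infty$, then~\eqref{eq:gowers} gives $\delta\le(1+o(1))\lambda^{-1/2}$, whereas $D(\kappa)=(\sqrt{2\log2}+o(1))\lambda^{-1/2}$. What is the correct formula in this range?

Theorem~\ref{thm:one} does not describe the passage from one step to the next, where $n\alpha^2$ is comparable to an iterated logarithm. It also leaves open the range in which $n\alpha^2$ is bounded. How does the minimum number of solutions grow once $n\alpha^2$ passes the product-free threshold $1/(2e)$?

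Finally, one may ask for an exact form of Theorem~\ref{thm:free}. Suppose that $\alpha\ge\beta=s/n\ge\gamma=t/n$ for integers $s,t$ with $st\ge n$, and that $n$ is large. Must a triple of these densities with no solutions satisfy $\alpha\le\binom{n-s}{t}/\binom nt$?

\end{document}
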